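\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The sharp threshold in the Farmer--Ki theorem]
{The sharp threshold for zeros of $\zeta'$ to force small gaps
between zeros of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the proportion of zeros of $\zeta'$ within $\nu/\log T$
of the critical line exceeds $C\exp(-c\,e^{\delta/\sqrt{2\nu}})$, then a
positive proportion of the gaps between zeros of $\zeta$ are at most
$\delta/\log T$. Moreover, any $V$ such zeros of $\zeta'$ force
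$(1-\eps)V$ gaps of normalized length at most
$\sqrt{2\nu}\,(\log\log(T\log T/V)+O_\eps(1))$. Examples show that the
double exponential, the constant $\sqrt2$, and the number of gaps are all
optimal for the estimates we use. We also find the threshold for forcing
close pairs of distinct zeros. The Riemann hypothesis is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Two nearby zeros of the Riemann zeta function on the critical line tend
to produce a zero of $\zeta'$ close to that line. This paper concerns the
opposite inference. How many zeros of $\zeta'$ near the line are needed to
force small gaps between zeros of $\zeta$, and how many gaps do they force?

Write $\rho_j=\beta_j+i\gamma_j$ and $\rho_j'=\beta_j'+i\gamma_j'$ for the
zeros of $\zeta$ and $\zeta'$ in the upper half-plane, ordered by height
and repeated according to multiplicity. Each function has
$\sim\frac{T}{2\pi}\log T$ zeros up to height $T$ (see \cite{B} for
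$\zeta'$), and densities will be relative to this number. Put
\[
\lambda_j=(\gamma_{j+1}-\gamma_j)\log\gamma_j,\qquad
\lambda_j'=(\beta_j'-\tfrac12)\log\gamma_j',
\]
so that $\lambda_j$ has mean $2\pi$. Let $\lambda$ and $\lambda'$ be the
lower limits of these sequences. Let $m(\delta)$ be the lower density of
the zeros with $\lambda_j\le\delta$, and $m'(\nu)$ that of the zeros with
$\lambda_j'\le\nu$. One expects $m(\delta)>0$ for every $\delta>0$. This
is open even on the Riemann hypothesis (RH), under which Bondarenko and
Heap \cite{BH} recently obtained $\lambda\le\pi$.

The results quoted in this paragraph and the next assume RH.
Soundararajan \cite{S} conjectured that $\lambda=0$ is equivalent to
$\lambda'=0$, and Zhang \cite{Z} proved that the first implies the second.
Garaev and Y{\i}ld{\i}r{\i}m \cite{GY} deduced $\lambda=0$ from
$\liminf\lambda_j'(\log\log\gamma_j')^2=0$. Farmer and Ki \cite{FK} turned
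to densities. They showed that if
\begin{equation}\label{e:FK}
m'(\nu)\ge e^{-C(\nu)}\qquad\text{with}\qquad
\sqrt\nu\,C(\nu)\to0\quad(\nu\to0),
\end{equation}
then for every $\delta>0$ there are $\gg T\log T/\log\log T$ zeros up to
height $T$ with $\lambda_j\le\delta$. Their aim was to exclude
Landau--Siegel zeros by way of \cite{CI}. An exclusion of those zeros has
since been announced \cite{O}, and our subject is the gaps themselves.

Radziwi\l\l\ \cite[Theorem 1]{R} obtained a positive proportion of gaps
from a stronger hypothesis: for fixed $A,\eta>0$ and small $\nu$, the bound
$m'(\nu)\ge c\nu^A$ implies $m(\nu^{1/2-\eta})\ge(c/8)\nu^A$. He asked
whether the exponent $\frac12$ in \eqref{e:FK} can be increased.
Ge \cite{G} proved the reverse inequality $m(\delta)\le m'(\delta^2)$ for
small $\delta$. (These two authors take densities over $[T,2T]$.)

We first describe the example which suggests the correct threshold, and
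then state our results.

\subsection{Examples with a dense block of zeros}\label{s:examples}

As in \cite{FK}, we use polynomials as a model. Let $P_N$ have degree $N$,
with zeros symmetric about the unit circle, and put $F(z)=P_N(e^{iz/N})$.
The zeros of $F$ are symmetric about $\R$, and their real parts have mean
spacing $2\pi$. The gaps between these real parts correspond to the
$\lambda_j$, and the imaginary parts of the zeros of $F'$ correspond to
the $\lambda_j'$. For a sequence $(P_N)$ we define lower densities by
counting in one period, dividing by $N$, and letting $N\to\infty$.

Start with equally spaced zeros, and squeeze $n$ consecutive ones together
until their spacing is $\delta$. At an end $x_0$ of this block, the sum
$\sum_{w\ne x_0}1/(w-x_0)$ over the other zeros has size
$H\approx\delta^{-1}\log n$. By the mechanism found by Ki \cite{K}, this
creates a zero of $F'$ at height $\nu\approx1/(2H^2)$. Thus a block of
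about $e^{\delta/\sqrt{2\nu}}$ zeros produces $\lambda_j'\approx\nu$ with
no gap smaller than $\delta$.

The frequency of such blocks is limited by two classical unconditional
estimates. With $S(t)=\frac1\pi\arg\zeta(\frac12+it)$, Tsang's moment
formula \cite[Theorem 4]{Ts} (see also \cite[(14)]{Iv}) gives
\begin{equation}\label{e:tsang}
\Big(\frac1T\int_T^{2T}|S(t+h)-S(t)|^{2k}\,dt\Big)^{1/2k}
\ll k+\sqrt{k\log(2+h\log T)},
\end{equation}
uniformly for $0<h<1$ and integers $k\ge1$. Selberg's density theorem
\cite[Theorem 9.19(C)]{Ti} states that, uniformly for $\sigma\ge\frac12$,
\begin{equation}\label{e:selberg}
\#\{j:\gamma_j\le T,\ \beta_j>\sigma\}\ll T^{1-(\sigma-1/2)/4}\log T .
\end{equation}
These allow blocks of $n$ zeros to occur with frequency $e^{-n}$, which
points to a doubly exponential threshold.

\subsection{Results}

None of the following theorems assumes RH.

\begin{theorem}\label{t:main}
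If $\delta>0$ and $m(\delta)=0$, then for all $\nu>0$
\begin{equation}\label{e:main}
m'(\nu)\ll\exp\big(-c\,e^{\delta/\sqrt{2\nu}}\big),
\end{equation}
where $c>0$ and the implied constant are absolute. In particular, if
$m'(\nu)\ge e^{-C(\nu)}$ with $C(\nu)\ge1$ and
\begin{equation}\label{e:new}
\liminf_{\nu\to0^+}\sqrt\nu\,\log C(\nu)=0,
\end{equation}
then $m(\delta)>0$ for every $\delta>0$.
\end{theorem}

So $C(\nu)$ may be any power of $1/\nu$, and indeed far larger, which
answers Radziwi\l\l's question. Behind Theorem \ref{t:main} is a count
which gives asymptotically one gap for each zero of $\zeta'$, however few
of these zeros there are.

\begin{theorem}\label{t:count}
For each $\eps>0$ there is a $C_\eps$ such that the following holds for
all $T\ge T_0(\eps)$ and all $\nu>0$. Let $V$ be the number of zeros of
$\zeta'$ with $T<\gamma'\le2T$ and $|\beta'-\frac12|\le\nu/\log T$. If
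$V\ge1$, then there are at least $(1-\eps)V$ indices $j$ with
$\gamma_j,\gamma_{j+1}\in[T-2,2T+2]$ and
\begin{equation}\label{e:count}
(\gamma_{j+1}-\gamma_j)\log T\le
\sqrt{2\nu}\,\Big(\log\log\frac{T\log T}{V}+C_\eps\Big).
\end{equation}
\end{theorem}

Using only $V\ge1$ we get
$\lambda^2\le2\liminf|\lambda_j'|(\log\log\gamma_j')^2$, which contains
the result of Garaev and Y{\i}ld{\i}r{\i}m.

A small $\lambda_j$ could come from a multiple zero, or from two zeros on
opposite sides of the critical line and far from it. Our third theorem
deals with these possibilities. Let $m_1(\delta)$ be the lower density of
the $\rho_j$ with $|\rho_j-\rho_k|\le\delta/\log\gamma_j$ for some
$k\ne j$. Let $m_2(\delta)$ be the lower density of the zeros
$\rho=\beta+i\gamma$, counted without multiplicity, for which the disc
$|s-\frac12-i\gamma|\le\delta/\log\gamma$ contains both $\rho$ and a zero
different from $\rho$. Let $\widetilde m'(\nu)$ be the lower density of
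the $\rho_j'$ with $|\lambda_j'|\le\nu$ and $\zeta(\rho_j')\ne0$.

\begin{theorem}\label{t:distinct}
Let $0<\delta\le1$. For all $\nu>0$, with absolute constants,
\begin{enumerate}
\item[(a)] if $m_1(\delta)=0$ then
$\widetilde m'(\nu)\ll\exp(-c\,\delta^2/\nu)$;
\item[(b)] if $m_2(\delta)=0$ then
$\widetilde m'(\nu)\ll\exp(-c\,\delta/\sqrt\nu)$.
\end{enumerate}
\end{theorem}

By (b), the rate \eqref{e:FK} for $\widetilde m'$ forces a positive
proportion of arbitrarily close pairs of \emph{distinct} zeros. The
closest earlier result is \cite[Theorem 3]{G}, which obtains infinitely
many such pairs from RH and zeros with
$0<\lambda_j'=o((\log\gamma_j')^{-2})$.

Apart from the functional equation and standard facts, the proofs use only
\eqref{e:tsang} and \eqref{e:selberg}, and they are optimal for this
information. In the polynomial model let $\Delta_u(v)$ be the number of
zeros $w$ of $F$ with $u<\Re w\le u+v$, minus $v/2\pi$. Call $(P_N)$
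\emph{admissible} if, uniformly in $N$, $k\ge1$ and $v,y>0$,
\begin{equation}\label{e:adm}
\begin{gathered}
\Big(\frac1{2\pi N}\int_0^{2\pi N}|\Delta_u(v)|^{2k}\,du\Big)^{1/2k}\ll k,\\
\#\{w:0\le\Re w<2\pi N,\ \Im w>y\}\ll Ne^{-y/4}.
\end{gathered}
\end{equation}
These bounds imply the analogues of \eqref{e:tsang} and \eqref{e:selberg}.

\begin{proposition}\label{p:sharp}
For each $0<\delta<2\pi$ there is an admissible sequence with all zeros on
the unit circle, with no gap of length at most $\delta$, and with
\[
m'(\nu)\ge\exp\big(-C_\delta\,e^{\delta/\sqrt{2\nu}}\big)\qquad(0<\nu\le1).
\]
For $0<\delta\le1$ there is an admissible sequence with $m_1(\delta)=0$
and $\widetilde m'(\nu)\ge e^{-C_\delta/\nu}$, and another with
$m_2(\delta)=0$ and $\widetilde m'(\nu)\ge e^{-C_\delta/\sqrt\nu}$, in the
same range of $\nu$.
\end{proposition}

The first sequence also shows that the analogue of \eqref{e:count} fails
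if $C_\eps$ is replaced by a large negative constant. The factor $1-\eps$
cannot be replaced by a number greater than $1$, since a double zero
accounts for just one gap and one zero of the derivative.

One might hope to do better by using correlations of zeros. To test this,
fix an integer $q\ge2$ and choose the zeros $\omega_1,\dots,\omega_N$ of
$P_N$ among the $qN$-th roots of unity, with probability proportional to
$\prod_{j<k}|\omega_j-\omega_k|^2$. This is the lattice model of Tao
\cite{Tao} and of Lagarias and Rodgers \cite{LR}. The weight has degree
$N-1$ in each variable. So every symmetric trigonometric polynomial of
degree at most $(q-1)N$ in each variable has the same mean here as for
the eigenvalues of a random unitary matrix.

\begin{proposition}\label{p:lattice}
In this model all gaps are at least $\delta=2\pi/q$. For $0<\nu\le1$ and
large $N$, the expected proportion of zeros of $F'$ with $0<\Im z\le\nu$
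is at least $\exp(-C_q\,e^{2\delta/\sqrt{2\nu}})$.
\end{proposition}

Hence, for these $\delta$, such correlations could improve the inner
exponent in \eqref{e:main} by at most a factor of $2$, and they could not
weaken \eqref{e:new}. We stress that both propositions concern models. For
$\zeta$ itself we do not prove Soundararajan's conjecture, nor that the
positivity of $m'$ alone implies that of $m$. The examples show that
either would need further information.

\section{Proofs of Theorems \ref{t:main}, \ref{t:count} and \ref{t:distinct}}

We work in windows containing about $K$ zeros. Outside a proportion
$O(e^{-K/4})$ of the windows, distant zeros have a bounded effect. We cut
each remaining window into vertical cells, most of them of width at most
$\delta$. A reflection argument shows that a cell with $n$ zeros of
$\zeta$ has at most $n$ zeros of $\zeta'$ near the line. In a narrow cell
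with $n\ge1$ bounded, equality would require the normalized logarithmic
derivative to be as large as $1/\sqrt{2\nu}$, and well spaced zeros supply
only $\delta^{-1}\log K$. This leaves at most $n-1$ zeros of $\zeta'$,
which is the number of gaps in the cell.

Let $T$ be large, and put
\[
L=\log T,\qquad F(z)=\zeta(\tfrac12-iz/L),\qquad Q=F'/F .
\]
In $\Re z>0$ the zeros of $F$ are the points
$w=L(\gamma_j+i(\beta_j-\frac12))$, which are symmetric about $\R$, and the
zeros of $F'$ are the points $L(\gamma_j'+i(\beta_j'-\frac12))$. Sets of
zeros are multisets unless we say otherwise. Throughout,
\[
u\in U=[(T-1)L,(2T+1)L],\qquad 10\le K\le L/4 .
\]
Write $f^*(z)=\overline{f(\bar z)}$. The functional equation
$\zeta(s)=\chi(s)\zeta(1-s)$ says that $F/F^*=\chi(\frac12-iz/L)$. By
Stirling's formula, for $|z-u|\le K$ we have
\begin{equation}\label{e:fe}
Q-Q^*=ia,\qquad a\text{ holomorphic},\qquad a(z)=1+O(1/L).
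\end{equation}
In particular $|Q|\ge\Im Q\ge\frac14$ on the real axis, away from the poles.

\subsection{Restricting to regular windows}

Let $W_u$ be the set of zeros of $F$ with $|\Re w-u|\le2K$, and define
$E_u$ and $R(u)$ by
\[
Q(z)=\sum_{w\in W_u}\frac1{z-w}+E_u(z),\qquad
R(u)=1+\frac{\#W_u}{K}+\max_{|z-u|\le K}|E_u(z)| .
\]

\begin{proposition}\label{p:regular}
There is an absolute constant $R_0$ such that
\[
\int_{\{u\in U:\,R(u)>R_0\}}R(u)\,du\ll TL\,e^{-K/4}.
\]
If $K=L/4$, then $R(u)\le R_0$ for all $u\in U$.
\end{proposition}

We prove this in Section \ref{s:regular}. Call $u$ \emph{regular} if
$R(u)\le R_0$. Let $V_u$ be the number of zeros of $F'$ in the box
\begin{equation}\label{e:box}
|\Re z-u|\le K/20,\qquad|\Im z|\le\nu .
\end{equation}

\begin{lemma}\label{l:jensen}
If $\nu\le1$, then $V_u\ll KR(u)$.
\end{lemma}

\begin{proof}
Write $R=R(u)$. Let $P$ be the monic polynomial whose zeros are the
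$w\in W_u$ with $|w-u|\le K$. It has degree $n\le KR$. On $|z-u|\le K/2$
we have $|Q-P'/P|\le3R$. So $PQ$ is holomorphic there, has the same zeros
as $F'$, and satisfies $|PQ|\le4R(2K)^n$. By Chebyshev's bound for monic
polynomials there is a real $x$ with $|x-u|\le K/20$ and
$|P(x)|\ge(K/40)^n$. Also $|Q(x)|\ge\frac14$. The box lies within $K/5$ of
$x$, so Jensen's formula on $|z-x|\le2K/5$ gives
$2^{V_u}\le16R\cdot80^n$.
\end{proof}

\subsection{Reflecting the zeros of the derivative}

The next lemma is the key step. Like the argument of Levinson and
Montgomery \cite{LM}, it combines \eqref{e:fe} with the argument principle.
We first reflect the chosen zeros of $Q$ in the real axis, which changes
$Q$ very little when they are close to it.

\begin{lemma}\label{l:reflect}
Let $\Omega$ be a convex domain in $|z-u|\le K/2$, symmetric about $\R$,
with $F\ne0$ on $\partial\Omega$. Suppose that $F$ has $n$ zeros in
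$\Omega$, of which $d$ are distinct. Let $Z$ be a finite submultiset of
the zeros of $Q$, with no points on $\partial\Omega$ and $p$ points in
$\Omega$. Put
\[
b(z)=\prod_{z_j\in Z}\frac{z-\bar z_j}{z-z_j},\qquad
\tau=\frac{Q\,(b-1)}{ia}.
\]
If $|\tau|<1$ on $\partial\Omega$, then $p\le d$. If moreover $p=d$, then
\begin{equation}\label{e:residue}
n=\frac1{2\pi i}\int_{\partial\Omega}\frac{Q^*\tau}{1+\tau}\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Let $P=P^*$ be the monic polynomial of degree $d$ vanishing at the zeros
of $F$ in $\Omega$, and let $D(z)=\prod_{z_j\in Z\cap\Omega}(z-z_j)$. Then
$Q=\Phi D/P$ and $b=b_0D^*/D$, with $\Phi$ and $b_0$ holomorphic on
$\overline\Omega$. By \eqref{e:fe},
\[
ia(1+\tau)=Qb-Q^*=(\Phi b_0-\Phi^*)\,\frac{D^*}{P}.
\]
The left side has winding number $0$ along $\partial\Omega$. So the
holomorphic function $\Phi b_0-\Phi^*$ has exactly $d-p$ zeros in $\Omega$,
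and $p\le d$. If $p=d$, then
$Q^*/(1+\tau)=ia\Phi^*/(\Phi b_0-\Phi^*)$ is holomorphic on
$\overline\Omega$ and its integral vanishes. Subtracting this from
$\int_{\partial\Omega}Q^*\,dz=2\pi in$ gives \eqref{e:residue}.
\end{proof}

To estimate $b$ we write $z_j=x_j+iy_j$ and use
\begin{equation}\label{e:logb}
\log\frac{z-\bar z_j}{z-z_j}=\frac{2iy_j}{z-x_j}
+O\Big(\frac{y_j^2}{|z-x_j|^2}\Big)\qquad(|z-x_j|\ge2|y_j|).
\end{equation}

\subsection{Counting in a regular window}

We need the weak type inequalities of Hardy--Littlewood and Kolmogorov
(see \cite[Chapters I and III]{Ga}): if $\mu$ is a finite real measure on
$\R$ and $\alpha>0$, then outside a set of $x$ of measure
$O(\|\mu\|/\alpha)$ we have
\begin{equation}\label{e:weak}
\sup_{r>0}\frac{|\mu|([x-r,x+r])}{r}\le\alpha,\qquad
\sup_{y\ne0}\Big|\int\frac{d\mu(t)}{x+iy-t}\Big|\le\alpha .
\end{equation}
Given $\delta$, call a gap between consecutive real parts of zeros of $F$
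\emph{small} if its length is at most $\delta$, length zero included. Let
$G_u(r)$ be the number of small gaps contained in $[u-r,u+r]$.

\begin{proposition}\label{p:window}
Let $0<\eps\le\frac12$, and let $K_0$ and $M$ be sufficiently large in
terms of $\eps$. Suppose that $K\ge K_0$, that $u$ is regular, and that
\begin{equation}\label{e:delta}
\delta=\sqrt{2\nu}\,(\log K+M)\le10/\eps .
\end{equation}
Then
\[
V_u\le(1+\eps)\,G_u\big((1+\eps)K/20\big)+\eps\big(V_u+G_u(2K)\big).
\]
\end{proposition}

\begin{proof}
Put $\Lambda=\log K+M$ and $\ell=c_0\eps^2\delta$, where $c_0>0$ is a
small absolute constant. No implied constant below depends on $M$. Since
$\nu=\delta^2/(2\Lambda^2)$, taking $M$ large ensures that
$\nu\le\ell/2\le1$. We also have
\begin{equation}\label{e:small}
\frac{\nu\log K}{\ell^2}\ll_\eps\frac1\Lambda\le\frac1M .
\end{equation}

Let $Z$ be the set of zeros $z_j=x_j+iy_j$ of $Q$ in the box \eqref{e:box}.
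By Lemma \ref{l:jensen}, $\#Z\le V_u\ll K$. Let $B$ consist of the members
of $W_u$ whose real part is within $\delta$ of that of another member, and
let $A=W_u\setminus B$. Then $\#B\le2G_u(2K)$. The set $B$ is symmetric
about $\R$ and contains every nonreal member of $W_u$. The set $A$ is real
and $\delta$-separated.

\medskip\noindent{\bf Step 1. Choosing the cells.}
Call a real $x$ with $|x-u|\le K/10$ \emph{good} if
\begin{enumerate}
\item[(i)] for every $r>0$, at most $r/\ell$ points of $B\cup Z$ have real
part in $[x-r,x+r]$;
\item[(ii)] $\big|\sum_{w\in B}1/(x-w)\big|\le1/\ell$;
\item[(iii)] $\big|\sum_{z_j\in Z}y_j/(x+iy-x_j)\big|\le\nu/\ell$ for all
real $y$;
\item[(iv)] $x$ has distance at least $\ell$ from $A$.
\end{enumerate}
By \eqref{e:weak}, conditions (i)--(iii) hold outside a set $\mathcal E$
with
\[
|\mathcal E|\ll\ell\,(\#B+\#Z)\ll\ell K .
\]
To see this for (ii), put $w^-=\Re w-i|\Im w|$. By symmetry the sum in
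(ii) is the real part of $\sum_B1/(x-w^-)$. For $\Im z>0$, each
$1/(z-w^-)$ is the Cauchy integral of a probability measure on $\R$,
namely a point mass or a Poisson kernel.

Divide $\R$ into intervals of length $\delta/2$, and keep those contained
in $|x-u|\le(1+\eps)K/20$. Call one \emph{blocked} if it has no good point.
Condition (iv) removes measure at most $2\ell$ from an interval, so at
least half of a blocked interval lies in $\mathcal E$. As $c_0$ is small,
the number of blocked intervals is at most
\begin{equation}\label{e:blocked}
4|\mathcal E|/\delta\le\tfrac13\eps\big(V_u+G_u(2K)\big),
\end{equation}
and their total length is at most $2|\mathcal E|\le\eps K/40$. Choose one
good point in each interval which is not blocked. Since $K\ge K_0$, there
are chosen points on both sides of the box \eqref{e:box}. A \emph{cell} is
the vertical strip between two consecutive chosen points.

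For a given cell, let $n$ be the number of zeros of $F$ in it, $d$ the
number of distinct ones, and $p$ the number of points of $Z$ in it. Let
$v$ be its contribution to $V_u$. A zero of $F'$ is either a zero of $Q$
or a multiple zero of $F$, so
\begin{equation}\label{e:v}
v\le p+n-d .
\end{equation}
By (i) and (iv), no zero counted by $V_u$ lies on the edge of a cell.

\medskip\noindent{\bf Step 2. Every cell has $p\le d$.}
Let $x$ be good. By (i) and (iv), the $k$-th nearest to $x$ of the real
parts of the points of $W_u\cup Z$ is at distance $\gg k\ell$. Hence
\begin{equation}\label{e:sums}
\sum_{w\in W_u\cup Z}\frac1{|x-\Re w|}\ll\frac{\log K}{\ell},\qquad
\sum_{w\in W_u\cup Z}\frac1{|x-\Re w|^2}\ll\frac1{\ell^2}.
\end{equation}
Form $b$ and $\tau$ from the whole of $Z$. On the part of the line
$\Re z=x$ with $|z-u|\le K/2$ we have $Q\ll\ell^{-1}\log K$. There also
$b-1\ll\nu/\ell$, by \eqref{e:logb}, (iii) and \eqref{e:sums}. So
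$|\tau|<1$ by \eqref{e:small}.

Next, apply the first inequality of \eqref{e:weak} to the $O(K)$ numbers
$|w-u|$, $w\in W_u$. This gives $r\in[K/4,K/2]$ such that the $k$-th
nearest of them to $r$ is at distance $\gg k$. On the circle $|z-u|=r$ we
then have $Q\ll\log K$ and $b-1\ll\nu\,\#Z/K\ll\nu$, so again $|\tau|<1$.
Lemma \ref{l:reflect}, applied to the part of the cell inside this circle,
gives $p\le d$.

\medskip\noindent{\bf Step 3. A cell of width at most $\delta$ with
$1\le n\le1+1/\eps$ has $p\le d-1$.}
Suppose instead that $p=d$. Let the cell be $x'<\Re z<x''$, and put
$H=Q(x')$. The points of $A$ on the two sides of $x'$ contribute to $H$
with opposite signs, and those on one side contribute at most
$\ell^{-1}+\sum_{k\le R_0K}(k\delta)^{-1}$ in absolute value. With (ii)
this gives
\begin{equation}\label{e:H}
|H|\le\frac{\log K+O_\eps(1)}{\delta}.
\end{equation}

Choose $h\in[\delta,2\delta]$ at distance $\gg_\eps\delta$ from $|\Im w|$
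for each of the $n$ zeros $w$ in the cell. Let $\Omega$ be the part of the
cell with $|\Im z|<h$. Its perimeter is at most $10\delta$. On
$\partial\Omega$ we have $Q'\ll_\eps\delta^{-2}$. Indeed, the zeros in the
cell are at distance $\gg_\eps\delta$ from $\partial\Omega$, the other
members of $W_u$ are covered by \eqref{e:sums} at $x'$ and $x''$, and
$E_u'\ll1/K$. Together with \eqref{e:fe}, this shows that on
$\partial\Omega$
\[
Q=H+O_\eps(1/\delta),\qquad Q^*=H+O_\eps(1/\delta).
\]

Now form $b$ and $\tau$ from only the $p$ points of $Z$ in the cell. We use
\eqref{e:logb}, \eqref{e:H}, the estimate $a=1+O(1/K)$, and
$\nu(\log K)^2\le\delta^2$. On $\partial\Omega$ they give
\[
\tau=2H\sum_j\frac{y_j}{z-x_j}+O_\eps\Big(\frac{\nu}{\delta^2}\Big),\qquad
\tau\ll_\eps\frac{\nu\log K}{\delta^2},\qquad
\tau^2\ll_\eps\frac{\nu}{\delta^2}.
\]
In particular $|\tau|\le\frac12$, and
\[
\frac{Q^*\tau}{1+\tau}=2H^2\sum_j\frac{y_j}{z-x_j}
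+O_\eps\Big(\frac{\nu\log K}{\delta^3}\Big).
\]
By Lemma \ref{l:reflect}, $\Omega$ contains at least $p=d$ distinct zeros
of $F$, that is, all the zeros in the cell. So \eqref{e:residue} applies,
and it gives
\[
n=2H^2\sum_jy_j+O_\eps(1/\Lambda).
\]
Since $n\ge p\ge1$ and $|y_j|\le\nu$, it follows from \eqref{e:H} that
\[
1\le2\nu|H|^2+O_\eps\Big(\frac1\Lambda\Big)
\le\Big(\frac{\log K}{\Lambda}\Big)^2+O_\eps\Big(\frac1\Lambda\Big)
\le1-\frac{M-O_\eps(1)}{\Lambda}.
\]
This is a contradiction when $M$ is large.

\medskip\noindent{\bf Step 4. Summing over the cells.}
Suppose that a cell contains $g$ small gaps and $f$ blocked intervals. Its
width is at most $(f+2)\delta/2$, and $v\le n$ by \eqref{e:v} and Step 2.
If $f\ge1$, the cell contains at most $(f+2)/2$ gaps which are not small,
so $v\le g+1+(f+2)/2\le g+3f$. If $f=0$ and $n=0$, then $v=0$. If $f=0$ and
$n\ge1$, then $g=n-1$. In this case either $g\ge1/\eps$ and
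$v\le(1+\eps)g$, or Step 3 applies and $v\le n-1=g$. So
$v\le(1+\eps)g+3f$ in every cell. Summing and using \eqref{e:blocked}
proves the proposition.
\end{proof}

\subsection{Averaging over the windows}

Let $V$ be as in Theorem \ref{t:count}. Assume $K\ge K_0$ and
\eqref{e:delta}, and let $G$ be the number of $j$ with
$\gamma_j,\gamma_{j+1}\in[T-2,2T+2]$ and
$(\gamma_{j+1}-\gamma_j)L\le\delta$. We have $\int_UV_u\,du\ge KV/10$, and
$\int_UG_u(r)\,du\le2rG$ for $r\le2K$. Apply Proposition \ref{p:window} to
the regular $u$, and Lemma \ref{l:jensen} and Proposition \ref{p:regular}
to the others. The result is
\begin{equation}\label{e:global}
(1-\eps)V\le(1+43\eps)\,G+O\big(TL\,e^{-K/4}\big),
\end{equation}
with no error term if $K=L/4$.

\begin{proof}[Proof of Theorem \ref{t:count}]
We may assume $\eps\le\frac12$. There are $(1+o(1))TL/2\pi$ gaps in
$[T,2T]$, and $V\le(1+o(1))TL/2\pi$. At most $\eps TL/10$ of these gaps are
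longer than $10/(\eps L)$. So the theorem holds if the right side of
\eqref{e:count} exceeds $10/\eps$, and we assume that it does not.

Put $Y=\log(TL/V)\ge1$ and $K=\min(K_1Y,L/4)$, where $K_1\ge K_0$ is large
in terms of $\eps$. With $C_\eps=M+\log K_1$, the $\delta$ of
\eqref{e:delta} is at most the right side of \eqref{e:count}. The error
term in \eqref{e:global} is either absent or
$O(Ve^{-(K_1/4-1)Y})$, which is at most $\eps V$. Hence
$G\ge(1-45\eps)V$, and it remains to rename $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $m(\delta)=0$, we have $\delta\le2\pi$. Take $\eps=\frac12$, let
$0<\delta_1<\delta$, and put $K=\exp(\delta_1/\sqrt{2\nu}-M)$. It suffices
to prove $m'(\nu)\ll e^{-K/4}$, for we may then let $\delta_1\to\delta$.
This bound is trivial if $K<K_0$. Otherwise sum \eqref{e:global}, with
$\delta_1$ in place of $\delta$, over the sufficiently large values
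$T=X/2,X/4,\dots$. As $X\to\infty$ we get
\[
\#\{\gamma_j'\le X:|\lambda_j'|\le\nu\}\ll
\#\{\gamma_j\le X:\lambda_j\le\delta\}+\big(e^{-K/4}+o(1)\big)X\log X .
\]
By \cite[Theorems 1 and 9]{LM}, the numbers of zeros of $\zeta$ and of
$\zeta'$ with $\sigma<\frac12$ and $0<t\le X$ differ by $O(\log X)$. Each
such zero of $\zeta$ has the same ordinate as its mirror image, so their
number is at most $\#\{\gamma_j\le X:\lambda_j=0\}$. We may therefore
replace $|\lambda_j'|$ by $\lambda_j'$ above. Dividing by $X\log X$ and
taking lower limits gives $m'(\nu)\ll m(\delta)+e^{-K/4}=e^{-K/4}$.

Finally, \eqref{e:main} forces
$\liminf\sqrt\nu\log C(\nu)\ge\delta/\sqrt2$, which is incompatible with
\eqref{e:new}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:distinct}]
Let $J=c_1\delta/\sqrt\nu$, with $c_1>0$ small and absolute. Put $K=J^2$
in case (a) and $K=J$ in case (b). We may assume $K\ge10$. Call a zero
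\emph{marked} if it is counted by $m_1(\delta)$ in case (a), or by
$m_2(\delta)$ in case (b). We claim that if $u$ is regular and the box
\eqref{e:box} contains a zero $z_1=x_1+iy_1$ of $Q$, then $W_u$ contains a
marked zero.

Suppose not. Then $F$ has at most one distinct zero in
$|z-x_1|\le\delta/5$. So one of the circles about $x_1$ of radius
$\delta/20$ or $3\delta/20$ has distance at least $\delta/20$ from all
zeros of $F$. On that circle $Q,Q^*\ll J/\delta$. In case (b) this follows
from $\#W_u\ll K$. In case (a) the points of $W_u$ are
$\delta/2$-separated, so the $k$-th nearest to a point of the circle is at
distance $\gg\delta\sqrt k$, and the bound follows again.

Apply Lemma \ref{l:reflect} to the inside of this circle, with
$Z=\{z_1\}$. We have $\tau\ll J\nu/\delta^2=c_1^2/J$ on the boundary, so
$1=p\le d\le1$. Then \eqref{e:residue} gives
$1\le n\ll J^2\nu/\delta^2=c_1^2$, which is false for small $c_1$. This
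proves the claim.

By Lemma \ref{l:jensen}, for regular $u$ the number of zeros of $Q$ in the
box is therefore $O(K)$ times the number of marked zeros in $W_u$.
Integrating over $u$ and summing over dyadic ranges as before, we find
$\widetilde m'(\nu)\ll K\,m_i(\delta)+e^{-K/4}=e^{-K/4}$, where $i=1$ in
case (a) and $i=2$ in case (b).
\end{proof}

\section{Proofs of technical results}

It remains to bound the irregular windows and to construct the examples.

\subsection{Proof of Proposition \ref{p:regular}}\label{s:regular}

The use of \eqref{e:tsang} to control distant zeros follows \cite{FK},
which draws on \cite{Iv}. By \cite[Theorems 9.2 and 9.6(A)]{Ti}, there are
$O(\log t)$ zeros with $|\gamma-t|\le1$, and
\[
\frac{\zeta'}{\zeta}(s)=\sum_{|\gamma-t|\le1}\frac1{s-\rho}+O(\log t)
\qquad(-1\le\sigma\le2,\ t\ge2).
\]
Write $v_w=\Re w-u$, and let $\sum'$ run over the zeros of $F$ with
$2K<|v_w|\le L$. It follows that $E_u(z)=\sum'1/(z-w)+O(1)$ for
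$|z-u|\le K$. When $K=L/4$ this gives $R(u)\ll1$, which is the last
assertion.

In general each term satisfies
$|1/(z-w)+1/v_w|\le2(K+|\Im w|)/v_w^2$. Hence
\begin{equation}\label{e:R}
R(u)\ll1+\frac{\#W_u}K+\Big|{\sum}'\frac1{v_w}\Big|
+{\sum}'\frac K{v_w^2}+R_2(u),
\end{equation}
where $R_2(u)$ is the part of $\sum'|\Im w|/v_w^2$ with $|\Im w|>K$. By
\eqref{e:selberg}, $O(TLe^{-y/4})$ zeros have $0<\Re w\le3TL$ and
$|\Im w|>y$. So
\begin{equation}\label{e:R2}
\int_UR_2(u)\,du\le\frac1K
\sum_{\substack{0<\Re w\le3TL\\|\Im w|>K}}|\Im w|\ll TL\,e^{-K/4}.
\end{equation}

Let $N(t)$ count the zeros of $\zeta$ up to height $t$. For $|v|\le L$, the
Riemann--von Mangoldt formula gives
\[
\Delta_u(v):=N\Big(\frac{u+v}L\Big)-N\Big(\frac uL\Big)-\frac v{2\pi}
=S\Big(\frac{u+v}L\Big)-S\Big(\frac uL\Big)+O(1).
\]
Apply partial summation in \eqref{e:R}. The main term of $\sum'1/v_w$
vanishes by symmetry, and $\Delta_u(\pm L)\ll L$. For almost all $u$ we
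obtain $R\le C_1(1+R_1+R_2)$, where $C_1$ is absolute and
\[
R_1(u)=\frac{|\Delta_u(2K)|+|\Delta_u(-2K)|}{K}
+\int_{2K<|v|<L}\frac{|\Delta_u(v)|}{v^2}\,dv .
\]

Let $k=\lceil K\rceil$, and let $\|\cdot\|$ be the $L^{2k}$ norm for the
normalized Lebesgue measure on $U$. By \eqref{e:tsang} at heights $T/2$,
$T$ and $2T$, we have $\|\Delta_u(v)\|\ll K+\log(2+|v|)$. Minkowski's
inequality then gives $\|R_1\|\le C_2$, with $C_2\ge1$ absolute. Therefore
\begin{equation}\label{e:R1}
\int_{\{u\in U:\,R_1>eC_2\}}R_1\,du\le
\frac{|U|\,C_2^{2k}}{(eC_2)^{2k-1}}\ll TL\,e^{-2K}.
\end{equation}
Take $R_0\ge3eC_1C_2$. If $R>R_0$, then $\max(R_1,R_2)>eC_2$ and
$R\le3C_1\max(R_1,R_2)$. The proposition now follows from \eqref{e:R2} and
\eqref{e:R1}. \qed

\subsection{Proof of Proposition \ref{p:sharp}}

In the polynomial model, the partial fraction expansion of the cotangent
gives $F'/F=\frac i2+\sum_w1/(z-w)$, summed symmetrically. Near a simple
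real zero $x_0$ we write
\[
\frac{F'}{F}(z)=\frac i2+\frac1{z-x_0}-g(z),\qquad
g(z)=\sum_{w\ne x_0}\frac1{w-z}.
\]
The function $g$ is real on the real axis. In the rest of the paper,
implied constants may depend on $\delta$.

\begin{lemma}\label{l:create}
Suppose that $H=|g(x_0)|$ is sufficiently large, and that $g$ is
holomorphic with $g'\ll H$ on $|z-x_0|\le\delta/2$. Then $F'/F$ has a zero
$z$ with $|z-x_0|\le2/H$ and $\Im z=1/(2H^2+O(H))$.
\end{lemma}

\begin{proof}
On $|z-x_0|\le2/H$ we have $g(z)=g(x_0)+O(1)$. By Rouch\'e's theorem the
equation $(z-x_0)(g(z)-\frac i2)=1$ has a solution there, and it satisfies
$1/|z-x_0|=H+O(1)$. Put $y=\Im z$, so that $\Im g(z)\ll H|y|$. Taking
imaginary parts in $1/(z-x_0)=g(z)-\frac i2$ gives
$y\,(H^2+O(H))=\frac12$.
\end{proof}

Start with the zeros $2\pi\mathbb Z$. For odd $n$, a \emph{defect} of size
$n$ with center $\xi\in2\pi\mathbb Z$ replaces the $n$ lattice points
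nearest to $\xi$ by one of the following patterns. Each of the three
sequences uses one pattern.
\begin{enumerate}
\item The points $\xi+j(\delta+1/n)$ with $|j|\le(n-1)/2$. Here $x_0$ is
the leftmost of them.
\item The point $x_0=\xi$ and the points $\xi+2\delta(j+ik)$ with
$1\le j\le r$ and $|k|\le r$. Here $r$ is even and $n=1+r(2r+1)$.
\item The point $x_0=\xi$ and the two points $\xi+2\delta(1\pm i)$, each
with multiplicity $(n-1)/2$.
\end{enumerate}
Let $n_0$ be large in terms of $\delta$. For every allowed size $n\ge n_0$,
place $\lfloor Ne^{-n}\rfloor$ defects in each period of length $2\pi N$,
so that the intervals $[\xi-n^2,\xi+n^2]$ are all disjoint. This is
possible because $\sum_{n\ge n_0}n^2e^{-n}$ is small. The resulting
periodic set defines $P_N$. The first pattern leaves no gap of length at
most $\delta$, the second gives $m_1(\delta)=0$, and the third gives
$m_2(\delta)=0$.

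A defect of size $n$ changes the counting function of the real parts by
$O(n)$ on an interval of length $O(n)$, and nowhere else. Its zeros have
$|\Im w|\le n$. So \eqref{e:adm} follows from
$\sum_nn^{2k+1}e^{-n}\le(Ck)^{2k}$ and $\sum_{n>y}ne^{-n}\ll e^{-y/4}$.

Fix a defect of size $n$, and consider $g$ on $|z-x_0|\le\delta$. There is
a $\theta<1$, depending only on $\delta$, with $|z-\xi|\le\theta\pi n$ on
this disc. So the lattice, with the $n$ points removed, contributes $O(1)$
to $g$. Another defect, of size $n'$ and with center at distance $D$,
changes $g$ by $O(n'^2/D^2)$. By the disjointness of the intervals, these
changes add up to $O(\int_1^\infty x^{-2}dx)=O(1)$. Adding the contribution
of the pattern itself, we find in the three cases that
\[
H=\delta^{-1}\log n+O(1),\qquad H\asymp\sqrt n,\qquad H\asymp n .
\]
On $|z-x_0|\le\delta/2$, the derivative $g'$ is $O(1)$, $O(\log n)$ and
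$O(n)$ respectively. By Lemma \ref{l:create}, the defect yields its own
zero of $F'/F$ with $0<\Im z\le\nu$ as soon as $H\ge1/\sqrt{2\nu}+C$, for a
suitable constant $C$. This holds for an allowed size with
\[
n\ll e^{\delta/\sqrt{2\nu}},\qquad n\ll1/\nu,\qquad n\ll1/\sqrt\nu
\]
respectively. Defects of that size have density $e^{-n}$, which completes
the proof. \qed

\subsection{Proof of Proposition \ref{p:lattice}}

The zeros of $F$ lie in $\delta\mathbb Z$. By the Vandermonde formula, the
occupied sites form a determinantal process with kernel
\[
\frac1{qN}\sum_{0\le r<N}e^{2\pi ir(j-k)/(qN)}\ \longrightarrow\
\mathcal K(j,k)=\int_0^{1/q}e^{2\pi i\theta(j-k)}\,d\theta
\qquad(N\to\infty).
\]
Restrict $\mathcal K$ to $3n$ consecutive sites. A polynomial of degree
less than $3n$ has at least a proportion $\eta=e^{-Cn}$ of its squared
$L^2$ norm on any arc making up $1/q$ of the unit circle. This follows from
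Lagrange interpolation at $3n$ equally spaced points in half of the arc,
averaged over translates. Hence the eigenvalues of $\mathcal K$ lie in
$[\eta,1-\eta]$.

Consider the event that the middle $n$ sites are occupied and the other
$2n$ are empty. Its limiting probability is $|\det(\mathcal K-\Pi)|$, where
$\Pi$ is the coordinate projection onto the empty sites. Now
$\|\mathcal K-\frac12I\|\le\frac12-\eta$, while $\Pi-\frac12I$ is half of a
unitary matrix. So every singular value of $\mathcal K-\Pi$ is at least
$\eta$, and the probability is at least $\eta^{3n}=e^{-3Cn^2}$.

When the event occurs, compare the values of $g(x_0)$ for $x_0$ at the two
ends of the occupied block. The block contributes
$\pm\delta^{-1}\log n+O(1)$. The contributions of all the other zeros
differ by $O(n\sum_{j\ge n}j^{-2})=O(1)$. So
$H\ge\delta^{-1}\log n-O(1)$ at one of the ends, and $g'\ll1$ near it. For
a suitable $n\ll e^{\delta/\sqrt{2\nu}}$, Lemma \ref{l:create} gives a zero
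of $F'$ next to that end with $0<\Im z\le\nu$. Different occurrences of the
event have disjoint blocks, and so give different zeros. Summing over the
$qN$ positions in a period proves the proposition. \qed

\end{document}
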